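\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\quat}{\mathbb{H}}
\newcommand{\ci}{\mathbb{C}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The quaternionic Tur\'an problem]{The quaternionic Tur\'an problem \\ and the derivative of polynomials \\ with restricted zeros}
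\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle the question whether Tur\'an's inequality $\norm{P'}\ge\frac n2\norm{P}$ holds for quaternionic polynomials of degree $n$ with all their zeros in the closed unit ball. It holds if and only if $n\le2$, and the optimal constant is $\frac2\pi\log\frac{4\pi n}{\log n}+o(1)$. We also show that the optimal constant in the quaternionic Erd\H os--Lax inequality is $n-1+o(1)$, and that the largest modulus of a critical point of a polynomial with zeros in the closed unit ball is $n/(\log n+O(1))$. The zeros of the asymptotically extremal polynomials for Tur\'an's problem can be located by a resolvent expansion whose convergence is governed by the Cassini pseudo-metric.
\end{abstract}

\maketitle

\thispagestyle{empty}


\section{Introduction}

Polynomials with quaternionic coefficients on one side have been studied at least since I.\ Niven \cite{Niv} proved that they obey the fundamental theorem of algebra. They became objects of function theory when G.\ Gentili and D.C.\ Struppa \cite{GeSt} introduced slice regular functions, of which they are the simplest examples. Many results of complex analysis and approximation theory have since been extended to this setting (see the monographs \cite{GSS,GS19}). Those relating the zeros of a polynomial to its derivative have proved more resistant.

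In the complex case there are three basic results of this kind. Let $P$ have degree $n$ and let $\norm{\cdot}$ be the maximum modulus on the unit circle. If the zeros of $P$ lie in the closed unit disc, then so do those of $P'$, by the Gauss--Lucas theorem, and P.\ Tur\'an \cite{Tur} proved that
\begin{equation}\label{turan}
  \norm{P'}\ge\frac n2\,\norm{P}.
\end{equation}
If instead $P$ has no zeros in the open unit disc, then
\begin{equation}\label{lax}
  \norm{P'}\le\frac n2\,\norm{P},
\end{equation}
as was conjectured by P.\ Erd\H os and proved by P.D.\ Lax \cite{Lax}.

Over the quaternions, S.G.\ Gal and I.\ Sabadini \cite{GS15} proved Bernstein's inequality $\norm{P'}\le n\norm{P}$ and disproved \eqref{lax} with a quadratic polynomial. R.\ Ghiloni and A.\ Perotti \cite{GP18} showed that the direct analogue of the Gauss--Lucas theorem fails in every degree $n\ge3$. Inequality \eqref{turan} has been established in low degree and for special classes of polynomials, by Gal and Sabadini \cite{GS19} and by Z.\ Xu \cite{Xu}. These works leave its general validity undecided. To our knowledge this problem has remained open, and the optimal constants replacing those of the other two theorems were not known asymptotically.

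Here we prove that \eqref{turan} fails in every degree $n\ge3$, and that the best constant $T_n$ which can replace $n/2$ is only logarithmic:
\begin{equation}\label{intro-main}
  T_n=\frac2\pi\log\frac{4\pi n}{\log n}+o(1).
\end{equation}
The same tools show that the best constant in \eqref{lax} is $n-1+o(1)$ and that the critical points can move out to distance $n/(\log n+O(1))$, but no further. We do not determine the exact values of these constants for fixed $n\ge3$.

One step of our proof resembles an idea of R.\ Ghiloni and V.\ Recupero \cite{GR}. They found a resolvent equation for the $\mathcal S$-resolvent operator whose remainder carries the real quadratic polynomial
\[
  \triangle_q(p):=p^2-2\re(q)p+|q|^2
\]
in place of the difference $p-q$. Iteration then gives invertibility on a ball of the Cassini pseudo-metric $|\triangle_q(p)|^{1/2}$ of \cite{Sto,GP14}. Thus a perturbation needs to be small only in the Cassini sense. A similar principle holds for polynomials, for which the Cassini size can be exponentially smaller than the norm. For instance, if $m<n$, then
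\begin{equation}\label{simple}
  P(q)=2^{-m}(1-qi)^{*m}+2^{-m/2}q^nj
\end{equation}
has its zeros in the closed unit ball, although the second term is tiny compared with the first (see Proposition \ref{P:res}). Since $\norm{P}\ge1$ and $\norm{P'}\le m/2+n2^{-m/2}$, this already gives $T_n=O(\log n)$. To reach \eqref{intro-main}, we optimize the construction and prove a matching lower bound by passing to an extremal problem on a half-disc.

Section \ref{S:prel} contains the precise statements. Tur\'an's problem is solved in Section \ref{S:turan}, and the other two theorems are proved in Sections \ref{S:lax} and \ref{S:lucas}. Three lemmas of complex analysis are deferred to Appendix \ref{appendix}.


\section{Preliminaries and main results}\label{S:prel}

We identify $\ci$ with $\erre+\erre i$, so that the algebra of quaternions is $\quat=\ci+\ci j$. For $q\in\quat$ we set $[q]:=\{u^{-1}qu:|u|=1\}$. Every such set meets $\ci$.

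\begin{Def}
A \emph{quaternionic polynomial of degree $n$} is a function $P(q)=\sum_{k=0}^nq^kp_k$ with $p_k\in\quat$ and $p_n\ne0$. Its \emph{derivative} and its \emph{norm} are
\[
  P'(q):=\sum_{k=1}^nkq^{k-1}p_k,\qquad \norm{P}:=\max_{|q|=1}|P(q)|.
\]
We denote by $*$ the product of polynomials in which the variable commutes with the coefficients.
\end{Def}

By Niven's theorem, every such polynomial can be written as
\begin{equation}\label{factor}
  P=(q-q_1)*\cdots*(q-q_n)\,p_n,\qquad q_1,\ldots,q_n\in\quat,
\end{equation}
see \cite[Section 16]{Lam}.

\begin{Def}
Let $\Tn$ be the set of quaternionic polynomials of degree $n$ having no zeros $q$ with $|q|>1$, and let $\En$ be the set of those having no zeros with $|q|<1$. We define
\[
  T_n:=\inf_{P\in\Tn}\frac{\norm{P'}}{\norm{P}},\qquad
  E_n:=\sup_{P\in\En}\frac{\norm{P'}}{\norm{P}},\qquad
  G_n:=\sup\{|q|:P\in\Tn,\ P'(q)=0\}.
\]
\end{Def}

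The complex counterparts of these numbers are $n/2$, $n/2$ and $1$. Our principal result concerns the first of them.

\begin{Thm}[Tur\'an's problem]\label{T:turan}
The following statements hold.
\begin{itemize}
\item[(i)] $T_n=n/2$ for $n=1,2$, whereas $T_n<n/2$ for every $n\ge3$.
\item[(ii)] $T_n\,e^{\pi T_n/2}\ge n/2$ for every $n\ge1$.
\item[(iii)] $\lim_{n\to\infty}n^{-1}T_n\,e^{\pi T_n/2}=8$. Equivalently, \eqref{intro-main} holds.
\end{itemize}
\end{Thm}

\begin{Thm}[The Erd\H os--Lax constant]\label{T:lax}
We have $n-1<E_n\le n$ for every $n\ge3$, and
\[
  \lim_{n\to\infty}(n-E_n)=1.
\]
\end{Thm}

\begin{Thm}[The Gauss--Lucas radius]\label{T:lucas}
For every $n\ge3$,
\[
  \Big\lfloor\frac{n}{\log n+2}\Big\rfloor<G_n\le\coth\frac{\log(n+1)}{n+1}.
\]
In particular, $G_n=n/(\log n+O(1))$.
\end{Thm}

The proofs also show that two classical bounds survive in a modified form. The second one corresponds to the inequality of Ankeny and Rivlin \cite{AR}.

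\begin{Cor}\label{cor}
If $P\in\Tn$, then $\norm{P'}\ge\frac n2\max_{[-1,1]}|P|$. If $P\in\En$ and $|q|>1$, then
\[
  \max_{[q]}|P|+\min_{[q]}|P|\le(1+|q|^n)\norm{P}.
\]
\end{Cor}

We write $\D$ and $\T$ for the open unit disc and the unit circle of $\ci$, and $\D^+$, $\T^+$ for their open upper halves. The normalized arc length on $\T$ is $dm$, the Poisson kernel is $K_z(\xi):=(1-|z|^2)/|\xi-z|^2$, and $s:=\im\xi$ for $\xi\in\T$. For a holomorphic function $a$ we put $a^*(z):=\overline{a(\bar z)}$. Matrices carry the operator norm, and $\sigma_1\ge\sigma_2$ are the singular values of a $2\times2$ matrix. For boundary values, outer functions and Hardy spaces we refer to \cite{Gar}.


\section{Proof of Theorem \ref{T:turan}}\label{S:turan}

We use the standard embedding of $\quat$ in the complex $2\times2$ matrices:
\[
  \chi(\alpha+\beta j):=\mat{\alpha}{\beta}{-\bar\beta}{\bar\alpha},\qquad J:=\chi(j).
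\]
To $P=\sum_kq^kp_k$ we associate the matrix polynomial $F_P(z):=\sum_kz^k\chi(p_k)$, $z\in\ci$. Clearly $F_{P*Q}=F_PF_Q$ and $F_{P'}=F_P'$. The next lemma collects some known facts.

\begin{Lem}\label{L:model}
Let $P$ have degree $n$, and set $F:=F_P$ and $N:=\det F$.
\begin{itemize}
\item[(i)] The singular values of $F(z)$ are the maximum and the minimum of $|P|$ on $[z]$. Hence $\norm{P}=\max_\T\norm{F}$, and $P$ has a zero on $[z]$ if and only if $N(z)=0$.
\item[(ii)] $F(\bar z)=J\,\overline{F(z)}\,J^{-1}$, and $N(x)=\norm{F(x)}^2=|P(x)|^2$ for $x\in\erre$.
\item[(iii)] With the notation of \eqref{factor}, $N=|p_n|^2\prod_k\triangle_{q_k}$. Hence $P\in\Tn$ if and only if $|q_k|\le1$ for all $k$.
\end{itemize}
\end{Lem}

\begin{proof}
If $q=u^{-1}zu$ with $|u|=1$, then $uP(q)=\sum_kz^kup_k=\alpha+\beta j$, where $(\alpha,\beta)$ is the first row of $\chi(u)F(z)$. The first row of $\chi(u)$ runs through all unit vectors of $\ci^2$, and (i) follows. Statements (ii) and (iii) follow from $\chi(p)=J\overline{\chi(p)}J^{-1}$, $\det\chi(p)=|p|^2$ and $\det(z-\chi(p))=\triangle_p(z)$.
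\end{proof}

The next proposition resembles the expansion of \cite{GR}. A Neumann series estimate for the perturbation $A$ below would require $\norm{A}<|c|$. The resolvent equation replaces $\norm{A}$ by $|aa^*|^{1/2}$. If $a=\alpha\prod_k(z-\alpha_k)$, this quantity is $|\alpha|\prod_k|\triangle_{\alpha_k}(z)|^{1/2}$, a product of Cassini distances.

\begin{Prop}[Resolvent equation and Cassini expansion]\label{P:res}
Let $a$ be a complex polynomial, let $c$ be a real polynomial and set $P:=a+cj$, so that
\begin{equation}\label{block}
  F:=F_P=A+cJ=\mat{a}{c}{-c}{a^*},\qquad A:=\diag(a,a^*).
\end{equation}
At every point where $|aa^*|<|c|^2$, the matrix $F$ is invertible and, with $S:=(cJ)^{-1}$,
\begin{equation}\label{res}
  F^{-1}=S-SAS-\frac{aa^*}{c^2}\,F^{-1}=\sum_{k=0}^\infty(-1)^k\Big(\frac{aa^*}{c^2}\Big)^k(S-SAS).
\end{equation}
In particular, if $\deg a<\deg c=n$, the zeros of $c$ lie in $\D$, and $|aa^*|\le|c|^2$ on $\T$, then $P\in\Tn$.
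\end{Prop}

\begin{proof}
Since $(JA)^2=-aa^*$, we have $(S-SAS)F=1-(SA)^2=1+aa^*/c^2$, which gives the invertibility and \eqref{res}. Under the last assumptions, $aa^*/c^2$ is holomorphic for $|z|\ge1$ and vanishes at infinity. So its modulus is less than $1$ for $|z|>1$, and Lemma \ref{L:model} applies.
\end{proof}

In the rest of this section we use the function
\[
  h(z):=\frac\pi2+i\log\frac{1+z}{1-z},\qquad h'(z)=\frac{2i}{1-z^2},\qquad h+h^*=\pi.
\]
Its real part equals $0$ on $\T^+$, $\pi/2$ on $(-1,1)$ and $\pi$ on the lower half-circle. The outer radial derivative of $\re h$ at $\xi\in\T^+$ is $-1/s$. We also define $\mu=\mu_n>0$, $\eps=\eps_n$ and $\rho=\rho_n$ by
\begin{equation}\label{mu}
  \mu e^{\pi\mu/2}=n,\qquad \eps:=e^{-\pi\mu/2}=\frac\mu n,\qquad \rho:=1-n^{-1/2}.
\end{equation}
Thus $\mu\sim\frac2\pi\log n$.

\begin{Prop}\label{P:upper}
$\limsup_{n\to\infty}(T_n-\mu_n)\le\frac6\pi\log2$.
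\end{Prop}

\begin{proof}
We first choose two outer functions, which do not depend on $n$. On $\T$ define
\[
  W_0:=\begin{cases}2(1+s)^{-2}&\text{if $s\ge0$,}\\ \frac12s^{-4}&\text{if $s<0$,}\end{cases}
  \qquad \Gamma_0:=(1+|s|)^{-2}.
\]
The function $W_0$ is at least $1/2$, is smooth away from $\pm1$, and has an integrable logarithm. Given a small $\delta>0$, we can therefore find a positive $W\in C^\infty(\T)$ such that $W\le W_0$ on $\T$, $W=W_0$ for $s\ge1/2$, $W\le(1-\delta)W_0$ for $s<0$, and $\int\log(W_0/W)\,dm\le\delta$. We also pick $\Gamma\in C^\infty(\T)$ with $\Gamma(\bar\xi)=\Gamma(\xi)$ and $(1-\delta)\Gamma_0<\Gamma<\Gamma_0$.

Let $w_1$ and $\gamma$ be the outer functions, positive at $0$, with $|w_1|=W$ and $|\gamma|^2=\Gamma$ on $\T$. They are smooth and zero-free on $\overline\D$, and $\gamma$ has real Taylor coefficients. The outer function $w:=\frac18(1-z^2)^2(1-iz)^2w_1$ has modulus $s^2(1+s)W$ on $\T$. Hence $|w(i)|=1$ and
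\begin{equation}\label{w}
  |w|\le\frac{2s^2}{1+s}\ \text{ on $\T^+$},\qquad |ww^*|\le(1-\delta)(1-s^2)\Gamma_0\ \text{ on $\T$}.
\end{equation}
By Lemma \ref{A:radial}(ii), $|w'(i)|=\big|\int(1-s)^{-1}\log(1/|w|)\,dm\big|$. If $W$ is replaced by $W_0$, this integral becomes the one in \eqref{integral}, as one sees by pairing $\xi$ with $\bar\xi$. It follows that
\begin{equation}\label{w'}
  |w'(i)|\le\frac6\pi\log2+2\delta.
\end{equation}

Next we define the polynomials, for large $n$. Put $\tilde a(z):=w(z)e^{-\mu h(\rho z)}$, so that $\tilde a\tilde a^*=\eps^2ww^*$. As $|e^{-\mu h}|\le1$ on $\D$, Cauchy's estimates give $|\tilde a^{(k)}|\le C_kn^{k/2}$ on $\overline\D$ for every $k$. For $l\ge n$, the $l$-th Taylor coefficient of $\tilde a$ is then $O(n^{k/2}l^{-k})$. So the Taylor polynomial $a$ of $\tilde a$ of order $n-1$ satisfies
\[
  |a-\tilde a|+|a'-\tilde a'|=O(n^{-10})\qquad\text{on $\overline\D$.}
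\]
The Taylor polynomial $\gamma_n$ of $\gamma$ of order $n-2$ approximates $\gamma$ in the same way. Hence
\[
  c(z):=\frac\eps2\,(z^2+\rho)\,z^{n-2}\gamma_n(1/z)
\]
is a real polynomial of degree $n$ with zeros in $\D$. On $\T$ we have
\begin{align*}
  |c|^2&=\eps^2\Big(\rho(1-s^2)+\frac1{4n}\Big)\big(\Gamma+O(n^{-10})\big),\\
  |aa^*|&\le\eps^2(1-\delta)(1-s^2)\Gamma_0+O(n^{-10}).
\end{align*}
Since $\eps\ge1/n$, we get $|aa^*|\le|c|^2$ for large $n$. Thus $P:=a+cj\in\Tn$ by Proposition \ref{P:res}, and
\begin{equation}\label{normP}
  \norm{P}\ge|a(i)|=1-O(\mu n^{-1/2}).
\end{equation}

By Lemma \ref{L:model}(ii), it suffices to estimate $F_P'$ on $\T^+$. We have $|1-\rho^2\xi^2|\ge2\rho|s|$, that is, $|\rho h'(\rho\xi)|\le1/|s|$. Moreover $|e^{-\mu h}|\le\eps$ on the lower half-disc, and $|w/s|$ is bounded. Using \eqref{w}, we obtain, uniformly on $\T^+$,
\[
  |a'|\le|w'|+\mu X_0+o(1),\qquad |(a^*)'|=o(1),\qquad |c'|\le\mu Y+o(1),
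\]
where $X_0:=2s/(1+s)$ and $Y:=\sqrt{(1-s^2)\Gamma}$. The norm of a matrix is at most that of any entrywise majorant of its moduli. Therefore \eqref{block} gives
\[
  \norm{F_P'(\xi)}\le|w'(\xi)|+\mu\Lambda(\xi)+o(1),
\]
where $\Lambda$ is the largest root of $\Lambda^2=X_0\Lambda+Y^2$. Now $(1-s^2)\Gamma_0=1-X_0$ and $\Gamma<\Gamma_0$. So the continuous function $\Lambda$ is at most $1$ on $\overline{\T^+}$, with equality only at $i$. As $\mu\to\infty$, we infer that $\norm{P'}\le\mu+|w'(i)|+o(1)$. Together with \eqref{w'} and \eqref{normP}, this proves the claim, because $\delta$ is arbitrary.
\end{proof}

We turn to the lower bounds. If $G$ is a polynomial of degree $d$, with scalar or matrix coefficients, we write $G^\#(z):=z^dG(1/z)$.

\begin{Lem}\label{L:diameter}
Let $P\in\Tn$ and $F:=F_P$. Then
\begin{alignat}{2}
  |\det F(z)|&\le|\det F^\#(\bar z)| &\qquad& \forall z\in\D,\label{blaschke}\\
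  \norm{F(x)}&\le\norm{F^\#(x)}\le\frac2n\norm{P'} && \forall x\in[-1,1].\label{diameter}
\end{alignat}
\end{Lem}

\begin{proof}
The real polynomial $N=\det F$ has its $2n$ zeros in $\overline\D$. So $N/N^\#$ is a finite Blaschke product, which gives \eqref{blaschke} and the first inequality in \eqref{diameter}. If $t$ is real, $|t|>1$ and $|\zeta|\le1$, then $\re\big(t/(t-\zeta)\big)\ge1/2$. Hence $tN'(t)\ge nN(t)$. Since $N=|P|^2$ on $\erre$, we get
\[
  n|P(t)|\le2|t|\,|P'(t)|\le2|t|^n\norm{P'},
\]
where the last step is the maximum principle for $(F')^\#$. Take $t=1/x$ and use continuity.
\end{proof}

Let $P\in\Tn$ with $\norm{P}=1$ and $\lambda:=\norm{P'}<n/2$. By Lemma \ref{L:model} and \eqref{diameter}, $\norm{F_P}$ takes the value $1$ at some $z_0\in\T^+$. So there are unit vectors $v_1,v_2\in\ci^2$ such that the scalar polynomial $a(z):=\langle F_P(z)v_1,v_2\rangle$ satisfies
\begin{equation}\label{entry}
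  a(z_0)=1,\qquad |a|\le1\ \text{ and }\ |a'|\le\lambda\ \text{ on $\overline\D$}.
\end{equation}
Suppose that $\kappa\ge0$ and $2\lambda/n\le e^{-\pi\kappa/2}$. By \eqref{diameter}, the two-constants theorem on each half-disc gives
\begin{equation}\label{two}
  \max\{|a(z)|,|a(\bar z)|\}\le e^{-\kappa\re h(z)}\qquad\forall z\in\D^+.
\end{equation}
Thus $b:=ae^{\kappa h}$ is bounded by $1$ on $\D^+$ and $|b(z_0)|=1$. The gradient of $\log|b|$ at $z_0$ is then a nonnegative multiple of the outer normal, so that
\begin{equation}\label{hopf}
  0\le|b'(z_0)|\le\lambda-\frac{\kappa}{\im z_0}.
\end{equation}

\begin{Prop}\label{P:lower}
Statement \emph{(ii)} of Theorem \ref{T:turan} holds, and $\liminf_{n\to\infty}(T_n-\mu_n)\ge\frac6\pi\log2$.
\end{Prop}

\begin{proof}
With $\kappa=\frac2\pi\log\frac n{2\lambda}$, inequality \eqref{hopf} gives $\lambda e^{\pi\lambda/2}\ge n/2$. This is trivial if $\lambda\ge n/2$, so (ii) is proved. Together with Proposition \ref{P:upper}, it shows that $\tau:=\liminf(T_n-\mu_n)$ is finite.

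Along a sequence of degrees $n\to\infty$, choose $P\in\Tn$ with $\norm{P}=1$ and $\lambda-\mu\to\tau$. Let $F:=F_P$, and let $a$ and $z_0$ be as in \eqref{entry}. We omit the dependence of these objects on $n$ and pass to subsequences when needed. Since $\lambda/\mu\to1$, we may take $\kappa=\mu-1$ in \eqref{two} and \eqref{hopf}. The functions
\[
  B_n:=ae^{\mu h}=be^{h}
\]
are then bounded by $e^{\pi/2}$ on $\D^+$, and we may assume that they converge locally uniformly to a function $B$. We are going to apply Lemma \ref{A:half} to $B$.

\emph{Step 1: the behavior of $B$ at $i$.} By \eqref{hopf}, $z_0\to i$ and $\limsup|b'(z_0)|\le\tau+1$. Let $\varphi:\D\to\D^+$ be a conformal map, symmetric with respect to the imaginary axis, with $\varphi(i)=i$. It extends conformally to a neighborhood of $i$. With $\zeta_0:=\varphi^{-1}(z_0)$, Julia's lemma for $b\circ\varphi$ implies
\[
  \frac{1-|b(\varphi(\zeta))|}{1+|b(\varphi(\zeta))|}\le|b'(z_0)\varphi'(\zeta_0)|\,\frac{|\zeta_0-\zeta|^2}{1-|\zeta|^2}\qquad\forall\zeta\in\D.
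\]
We let $n\to\infty$, so that $b\to Be^{-h}$, and then let $\zeta\to i$ radially. As $\re h(iy)\sim1-y$, we find
\begin{equation}\label{julia}
  \limsup_{y\to1^-}\frac{1}{1-y}\log\frac1{|B(iy)|}\le\tau.
\end{equation}

\emph{Step 2: the values of $B$ on $\T^+$.} Set $G:=F'/\lambda$ and $X_n(\xi):=\norm{G(\rho\xi)}$ for $\xi\in\T$. Then $0\le X_n\le1$ and $X_n(\bar\xi)=X_n(\xi)$. We may assume that $X_n\to X$ weakly$^*$ in $L^\infty(\T)$. Consider the bounded holomorphic functions
\[
  g_n(z):=\lambda^{-1}(1-z^2)\,a'(\rho z)\,e^{\mu h(z)},\qquad z\in\D^+.
\]
On $\T^+$ we have $|g_n|\le2sX_n$. If $x\in(-1,1)$ and $|z-x|\le(1-|x|)/\mu$, then $|\re h(z)-\pi/2|\le4/\mu$ for large $n$, so $|a(z)|\le C\eps$ by \eqref{two}. Here $C$ denotes constants independent of $n$. Cauchy's estimate gives $|a'(x)|\le C\mu\eps/(1-|x|)$, hence $|g_n|\le C$ on $(-1,1)$.

On the other hand, $a'=e^{-\mu h}(B_n'-\mu h'B_n)$ and $\mu(1-\rho)\to0$. Therefore $g_n\to-2iB$ pointwise in $\D^+$. Let $\omega_z$ be the harmonic measure of $\D^+$ at $z$. Since $|g_n|$ is subharmonic, in the limit we obtain
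\[
  2|B(z)|\le\int_{\T^+}2sX\,d\omega_z+C\,\omega_z\big((-1,1)\big).
\]
Consequently,
\begin{equation}\label{arc}
  |B|\le sX\qquad\text{a.e.\ on $\T^+$.}
\end{equation}

\emph{Step 3: the values of $B$ on $(-1,1)$.} As $\norm{G^\#}\le1$ on $\D$, we may assume that $G^\#\to H$ locally uniformly. Put $t_n:=1+\rho^{n-1}$, so that $t_n\to1$. Lemma \ref{A:visser} gives
\[
  |\det G^\#(\rho\xi)|\le t_n\big(t_n-X_n(\xi)\big)\qquad\forall\xi\in\T.
\]
By subharmonicity, $|\det H(z)|\le\int K_z\,(1-X)\,dm$. So $|\det H|\le1-X$ a.e.\ on $\T$. For $x\in(-1,1)$ we have $\norm{H(x)}^2=\det H(x)$, whence
\[
  \log\norm{H(x)}\le\int_{\T^+}K_x\log(1-X)\,dm.
\]
Now $\lambda G^\#(x)=nF^\#(x)-x(F^\#)'(x)$. For fixed $x$ the last term is $O(1)$, because $\norm{F^\#}\le1$ on $\D$. By \eqref{mu} and \eqref{diameter},
\[
  |B_n(x)|=\frac n\mu|a(x)|\le\frac n\mu\norm{F^\#(x)}\longrightarrow\norm{H(x)}.
\]
The reverse Fatou lemma yields $|B(z)|\le\omega_z(\T^+)+\int_{-1}^1\norm{H}\,d\omega_z$ for $z\in\D^+$. Hence
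\begin{equation}\label{diam}
  \log|B(x)|\le\int_{\T^+}K_x\log(1-X)\,dm\qquad\text{for a.e.\ $x\in(-1,1)$.}
\end{equation}

By \eqref{arc} and \eqref{diam}, Lemma \ref{A:half} applies, and \eqref{julia} gives $\tau\ge\frac6\pi\log2$.
\end{proof}

Only the individual degrees remain to be examined.

\begin{proof}[Proof of Theorem \ref{T:turan}]
Propositions \ref{P:upper} and \ref{P:lower} give (ii) and $T_n-\mu_n\to\frac2\pi\log8$. By \eqref{mu}, this is (iii).

Let us prove (i). The polynomial $(q+1)^n$ shows that $T_n\le n/2$. For the converse in low degree we may take $P\in\Tn$ monic, and then $|p_0|\le1$. If $n=1$, then $\norm{P}\le2=2\norm{P'}$. If $n=2$, then $\norm{P}\le2+|p_1|=\norm{P'}$.

Let $n\ge3$. For small $\delta>0$ consider
\[
  P:=(q+u_1)*\cdots*(q+u_n)\in\Tn,\qquad u_l:=i\cos(2l\delta)+ij\sin(2l\delta),
\]
and $F:=F_P$. We have $i+\chi(u_l)=2i\,e_le_l^T$, where the first $i$ is the complex scalar and $e_l:=(\cos l\delta,\sin l\delta)^T$. Hence $\norm{F(i)}=2^n\cos^{n-1}\delta$ and
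\[
  F'(i)=(2i\cos\delta)^{n-1}\Big(\frac{e_2e_n^T+e_1e_{n-1}^T}{\cos\delta}+(n-2)\frac{\cos2\delta}{\cos^2\delta}\,e_1e_n^T\Big).
\]
Put $t:=\tan\delta$ and $d:=n-(n-2)t^2$. In orthonormal bases starting with $e_n$ and $e_1$, the matrix in parentheses has first entry $d$, off-diagonal entries $\pm t$ and last entry $0$. Its norm is $\frac12(d+\sqrt{d^2+4t^2})\le d+t^2/d<n$. Thus
\[
  \norm{F'(i)}<\frac n2\norm{F(i)}\le\frac n2\norm{P}.
\]

It remains to see that $\norm{P'}=\norm{F'(i)}$. Let $M_\delta(\theta):=\norm{F'(e^{i\theta})}$ for $\theta\in[0,\pi]$. The function $M_0(\theta)=n|e^{i\theta}+i|^{n-1}$ has a unique, nondegenerate maximum at $\pi/2$. Near that point the largest singular value is simple. Therefore $M_\delta\to M_0$ uniformly on $[0,\pi]$ and in $C^2$ near $\pi/2$. The matrices $\chi(u_l)$ have purely imaginary entries, so $F(-\bar z)=(-1)^n\overline{F(z)}$ and $M_\delta(\pi-\theta)=M_\delta(\theta)$. Hence, for small $\delta$, the maximum of $M_\delta$ is attained at $\pi/2$.
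\end{proof}

\begin{Rem}
An explicit counterexample to \eqref{turan} is
\[
  P=\Big(q+\frac{i-\sqrt3j}2\Big)*(q+i)*\Big(q+\frac{i+\sqrt3j}2\Big)=q^3+2q^2i+q\,\frac{3\sqrt3\,ij-1}2-i.
\]
Here $\norm{F_P(i)}=6$ and, with $x:=1+\cos2\theta$,
\[
  \norm{F_P'(e^{i\theta})}^2=35-3x+\sqrt{1216-122x-243x^2}.
\]
Thus $\norm{P'}=4+\sqrt{19}<9\le\frac32\norm{P}$.
\end{Rem}


\section{Proof of Theorem \ref{T:lax} and of Corollary \ref{cor}}\label{S:lax}

If $Q\in\En$ and $P(q):=q^nQ(q^{-1})$, then $F_P=F_Q^\#$. By Lemma \ref{L:model}, $P\in\Tn$ and
\begin{equation}\label{reverse}
  \norm{Q}=\norm{P},\qquad\norm{Q'}=\max_{z\in\T}\norm{nF_P(z)-zF_P'(z)}.
\end{equation}
Every $P\in\Tn$ with $P(0)\ne0$ arises in this way.

\begin{Lem}\label{L:trace}
If $P\in\Tn$ and $\norm{P}=1$, then $\sigma_1(F_P(z))+\sigma_2(F_P(z))\le1+|z|^n$ for every $z\in\D$.
\end{Lem}

\begin{proof}
Put $t:=1+|z|^n$. By \eqref{blaschke} and Lemma \ref{A:visser}, $\sigma_1\sigma_2\le(t-\sigma_1)(t-\sigma_2)$.
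\end{proof}

\begin{Lem}\label{L:laxexample}
$E_n>n-1$ for every $n\ge3$.
\end{Lem}

\begin{proof}
We take the borderline case $|aa^*|=|c|^2$ of Proposition \ref{P:res}. Let $P:=a+cj$ with
\[
  a:=\tfrac14(1-iz)^2,\qquad c:=\tfrac14z^{n-2}(1+z^2).
\]
Then $\det F_P=\frac1{16}(1+z^2)^2(1+z^{2n-4})$, so $P\in\Tn$ and $P(0)\ne0$. On $\T$, the matrix of the moduli of the entries of \eqref{block} is symmetric, has rank one and has trace $|a|+|a^*|=1$. Thus $\norm{P}\le1$. At $z=i$, the first row of $nF_P-zF_P'$ has entries of moduli $n-1$ and $1/2$. The claim follows from \eqref{reverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lax}]
Let $Q\in\En$ have norm $1$, let $P$ be as in \eqref{reverse}, and write $F:=F_P$ and $\norm{Q'}=n-\lambda_n$. There are $z_n\in\overline{\T^+}$ and unit vectors $v_1,v_2$ such that $a_n:=\langle Fv_1,v_2\rangle$ satisfies $na_n(z_n)-z_na_n'(z_n)=n-\lambda_n$. The left-hand side is $n$ times a Fej\'er mean of $a_n$, as in the proof of Bernstein's inequality in \cite{Xu}. Hence
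\begin{equation}\label{fejer}
  \lambda_n=\int_\T\re(1-a_n)\,\frac{|\xi^n-z_n^n|^2}{|\xi-z_n|^2}\,dm\ge0,
\end{equation}
and so $E_n\le n$. In view of Lemma \ref{L:laxexample}, it suffices to prove that $\lambda\ge1$ whenever $\lambda_n\to\lambda<\infty$ along a sequence of degrees $n\to\infty$.

Put $c_n(z):=z_n^n\langle F^\#(\bar z)v_1,v_2\rangle$. We may assume that $z_n\to\zeta$ and that $a_n\to A$ and $c_n\to C$ locally uniformly in $\D$, with $A$ and $\overline C$ holomorphic. By Lemma \ref{L:model}(ii), $\overline{a_n(\bar z)}=\langle F(z)J\bar v_1,J\bar v_2\rangle$, and $J\bar v\perp v$ for every $v$. So $|a_n(z)|+|a_n(\bar z)|$ is at most the trace norm of $F(z)$. Lemmas \ref{L:trace} and \ref{A:visser} now give
\begin{equation}\label{limits}
  |A(z)|+|A(\bar z)|\le1,\qquad|A(z)|+|C(z)|\le1\qquad\forall z\in\D.
\end{equation}

Fix $t\in(0,1)$ and set $z:=tz_n$. Then $K_z(\xi)|\xi-z_n|^2\le4(1-t)/(1+t)$ on $\T$. Expanding $|\xi^n-z_n^n|^2$, we find
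\[
  \int_\T K_z\,\re(1-a_n)\,|\xi^n-z_n^n|^2\,dm=2\re\big(1-a_n(z)\big)+\re c_n(z)+O(t^n).
\]
We compare with \eqref{fejer} and let $n\to\infty$:
\begin{equation}\label{radialbound}
  2\re\big(1-A(t\zeta)\big)+\re C(t\zeta)\le4\lambda\,\frac{1-t}{1+t}.
\end{equation}
Since $|C|\le\re(1-A)$, it follows that $\re(1-A(t\zeta))=O(1-t)$. In particular $\zeta\ne\pm1$, because $|A|\le1/2$ on $(-1,1)$. By the Poisson formula and Fatou's lemma, $\re(1-A)/|\xi-\zeta|^2$ is integrable on $\T$, and hence so is $|C|/|\xi-\zeta|^2$. Thus the function $\overline C/(z-\zeta)^2$, which is in the Smirnov class, belongs to $H^1$. Functions in $H^1$ are $o(1/(1-|z|))$, so $C(t\zeta)=o(1-t)$. Now \eqref{radialbound} and Lemma \ref{A:radial}(i) give
\[
  \lambda\ge I_\zeta(A)=\int_\T\frac{2}{|\xi-\zeta|^2}\log\frac1{|A|}\,dm.
\]

Choose $x\in(-1,1)$ such that $\psi(z):=(z+x)/(1+xz)$ maps $i$ to $\zeta$. We have $|\psi(\xi)-\zeta|^2=|\psi'(\xi)\psi'(i)|\,|\xi-i|^2$ and $|\psi'(i)|\le1$. A change of variable gives $I_\zeta(A)\ge I_i(A\circ\psi)$. For $\xi\in\T^+$ put $p:=|A(\psi(\xi))|$. As $\psi$ commutes with conjugation, \eqref{limits} implies
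\[
  I_i(A\circ\psi)\ge\int_{\T^+}\Big(\frac1{1-s}\log\frac1p+\frac1{1+s}\log\frac1{1-p}\Big)dm.
\]
The integrand is smallest for $p=(1+s)/2$. The integral then equals $I_i(a)$ for the outer function $a=\frac14(1-iz)^2$, and $I_i(a)=|a'(i)|=1$ by Lemma \ref{A:radial}(ii). Therefore $\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is \eqref{diameter}. The second follows from Lemma \ref{L:model}(i) and from Lemma \ref{L:trace}, applied to $q^nP(q^{-1})/\norm{P}$.
\end{proof}


\section{Proof of Theorem \ref{T:lucas}}\label{S:lucas}

Both estimates come from writing a logarithmic derivative of $F_P$ as a sum of conjugates of the resolvents
\begin{equation}\label{Sres}
  (z-\chi(p))^{-1}=\triangle_p(z)^{-1}\big(z-\chi(\bar p)\big).
\end{equation}
For $R>1$ we write $\varkappa:=(R+1)/(R-1)$.

\begin{Lem}\label{L:GLupper}
Let $P\in\Tn$. If $P'$ has a zero of modulus $R>1$, then $\varkappa^{\lceil n/2\rceil}\ge n+1$.
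\end{Lem}

\begin{proof}
We may assume $p_n=1$, so that $F:=F_P=L_1\cdots L_n$ with $L_k:=z-\chi(q_k)$ and $|q_k|\le1$. For $|z|=R$ we have $\norm{L_k}\le R+1$ and $\norm{L_k^{-1}}\le(R-1)^{-1}$. Moreover
\[
  zF'-nF=\sum_{k=1}^nL_1\cdots L_{k-1}\,\chi(q_k)\,L_{k+1}\cdots L_n.
\]
Let $l:=\lceil n/2\rceil$. Multiply this identity on the left by $U^{-1}$ and on the right by $V^{-1}$, where $U:=L_1\cdots L_l$ and $V:=L_{l+1}\cdots L_n$. The $k$-th term then has norm at most $\varkappa^{l-k}/(R-1)$ if $k\le l$, and at most $\varkappa^{k-l-1}/(R-1)$ if $k>l$. Since $(\varkappa-1)(R-1)=2$, we get
\[
  \norm{U^{-1}zF'V^{-1}-n}\le\varkappa^l-1.
\]
If $\varkappa^l-1<n$, then $F'(z)$ is invertible whenever $|z|=R$, contrary to Lemma \ref{L:model}(i).
\end{proof}

\begin{Lem}\label{L:GLlower}
Let $r,l\ge1$, let $n=2r+l$ and let $P:=(q-j)^{*r}*(q-i)^{*l}*(q-j)^{*r}$. For $R>1$, the polynomial $P'$ has a zero on $[iR]$ if and only if
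\[
  \Phi(R):=l^2+r^2\big(2+\varkappa^l+\varkappa^{-l}\big)-n^2R^2=0.
\]
\end{Lem}

\begin{proof}
We have $F_P=UVU$ with $U:=(z-J)^r$ and $V:=\diag\big((z-i)^l,(z+i)^l\big)$. By \eqref{Sres},
\[
  (z^2+1)\,U^{-1}F_P'\,U^{-1}V^{-1}=nz+l\chi(i)+rJ+rVJV^{-1}.
\]
With $\eta:=\big((z-i)/(z+i)\big)^l$, the determinant of the right-hand side is $n^2z^2+l^2+r^2(1+\eta)(1+\eta^{-1})$. At $z=iR$ we have $\eta=\varkappa^{-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lucas}]
Since $R=\coth(\frac12\log\varkappa)$, the upper bound follows from Lemma \ref{L:GLupper}.

For the lower bound we use Lemma \ref{L:GLlower}, noting that $\Phi(R)\to-\infty$ as $R\to\infty$. For $r=1$ we have $\Phi(R)\to+\infty$ as $R\to1^+$, so $G_n>1$. Suppose now that $r:=\lfloor n/(\log n+2)\rfloor\ge2$. Then $l/r\ge\log n$. At $R=r$ we have $\varkappa^l\ge e^{2l/r}\ge n^2$, so $\Phi(r)>0$. Hence $\Phi$ has a zero greater than $r$.
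\end{proof}


\section{Appendix: Three lemmas of complex analysis}\label{appendix}

The first lemma is proved by averaging over roots of unity, a device which goes back to C.\ Visser \cite{Vis}.

\begin{Lem}\label{A:visser}
Let $G$ be a $2\times2$ matrix polynomial of degree $d\ge1$ with $\norm{G}\le1$ on $\T$. Let $z\in\D$ and $t:=1+|z|^d$. Then $\norm{G(z)+\eta\,G^\#(\bar z)}\le t$ whenever $|\eta|\le1$, and
\[
  |\det G^\#(\bar z)|\le\big(t-\sigma_1(G(z))\big)\big(t-\sigma_2(G(z))\big).
\]
\end{Lem}

\begin{proof}
Let $\omega\in\T$ and $\beta: =1-\bar\omega z^d$. Summing two geometric series, we obtain
\[
  \frac1d\sum_{\xi^d=\omega}K_z(\xi)\,\xi^k=\frac{z^k}\beta+\frac{\omega\bar z^{\,d-k}}{\bar\beta},\qquad0\le k\le d.
\]
For $k=0$ this equals $(1-|z|^{2d})/|\beta|^2$. Since $K_z>0$,
\[
  \Big\Vert G(z)+\frac{\omega\beta}{\bar\beta}\,G^\#(\bar z)\Big\Vert\le\frac{1-|z|^{2d}}{|\beta|}\le t.
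\]
The number $\omega\beta/\bar\beta=(\omega-z^d)/(1-\omega\bar z^d)$ runs through $\T$ with $\omega$, so the first claim follows by convexity.

Write $G(z)=U\Sigma V$ with $U,V$ unitary and $\Sigma=\diag(\sigma_1,\sigma_2)$. For $t'>t$, the polynomial
\[
  \eta\longmapsto\det\big(t'-\Sigma-\eta\,U^{-1}G^\#(\bar z)V^{-1}\big)
\]
has degree at most $2$ and no zeros in $\overline\D$. Hence the modulus $|\det G^\#(\bar z)|$ of its quadratic coefficient does not exceed its constant term $(t'-\sigma_1)(t'-\sigma_2)$. Let $t'\to t$.
\end{proof}

The second lemma is classical. For $\zeta\in\T$ and $g\in H^\infty$, $g\not\equiv0$, we set
\[
  I_\zeta(g):=\int_\T\frac2{|\xi-\zeta|^2}\log\frac1{|g|}\,dm
\]
whenever the integral makes sense. Observe that $2/|\xi-i|^2=1/(1-s)$.

\begin{Lem}\label{A:radial}
\emph{(i)} If $|g|\le1$, then $I_\zeta(g)\le\liminf_{t\to1^-}(1-t)^{-1}\log(1/|g(t\zeta)|)$.

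\emph{(ii)} If $g$ is outer, of class $C^1$ on $\overline\D$, and $\log|g(\xi)|=O(|\xi-i|^2)$ on $\T$ near $i$, then $|g'(i)|=|I_i(g)|$.
\end{Lem}

\begin{proof}
We have $\log(1/|g(t\zeta)|)\ge\int K_{t\zeta}\log(1/|g|)\,dm$, with equality if $g$ is outer. Dividing by $1-t$, we get (i) from Fatou's lemma. In case (ii), dominated convergence applies because $|\xi-ti|^2\ge t|\xi-i|^2$. So the radial derivative of $\log|g|$ at $i$ is $I_i(g)$, while its tangential derivative vanishes and $|g(i)|=1$.
\end{proof}

The last lemma solves the extremal problem which produces the number $8$ in Theorem \ref{T:turan}.

\begin{Lem}\label{A:half}
We have
\begin{equation}\label{integral}
  \int_{\T^+}\Big(\frac{2s}{1-s^2}\log\frac{1+s}{2s^2}+\frac1{1+s}\log\frac{1+s}{1-s}\Big)dm=\frac6\pi\log2.
\end{equation}
Moreover, let $X:\T^+\to[0,1]$ be measurable, and let $B$ be a bounded holomorphic function on $\D^+$ whose boundary values satisfy \eqref{arc} and \eqref{diam}. Then
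\[
  \liminf_{y\to1^-}\frac1{1-y}\log\frac1{|B(iy)|}\ge\frac6\pi\log2.
\]
\end{Lem}

\begin{proof}
Write $s=\sin\theta$. Integration by parts, with the primitive $2(1/\cos\theta-1)$ of $2s/(1-s^2)$, gives
\[
  \int_0^{\pi/2}\frac{2s}{1-s^2}\log\frac{1+s}{2s^2}\,d\theta
  =2\int_0^{\pi/2}(1-\cos\theta)\Big(\frac2s-\frac1{1+s}\Big)d\theta=6\log2-2.
\]
The substitution $u=\tan(\frac\pi4-\frac\theta2)$ turns the corresponding integral of the second term into $-2\int_0^1\log u\,du=2$. This proves \eqref{integral}.

For $\delta>0$, define a bounded function $\phi$ on $\T$ by
\[
  \phi(\xi):=\log\big(sX(\xi)+\delta\big),\qquad\phi(\bar\xi):=\log\big(1-X(\xi)+\delta\big)-\phi(\xi),\qquad\xi\in\T^+.
\]
At $x\in(-1,1)$, its Poisson integral equals $\int_{\T^+}K_x\log(1-X+\delta)\,dm$. Thus this Poisson integral majorizes $\log|B|$ almost everywhere on $\partial\D^+$, and hence throughout $\D^+$. Letting $\delta\to0$, we get
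\[
  \log\frac1{|B(iy)|}\ge\int_{\T^+}\Big(\big(K_{iy}(\xi)-K_{iy}(\bar\xi)\big)\log\frac1{sX}+K_{iy}(\bar\xi)\log\frac1{1-X}\Big)dm.
\]
Both terms of the integrand are nonnegative. By Fatou's lemma, the lower limit in the statement is at least
\[
  \int_{\T^+}\Big(\frac{2s}{1-s^2}\log\frac1{sX}+\frac1{1+s}\log\frac1{1-X}\Big)dm.
\]
This integrand is smallest for $X=2s/(1+s)$, where it becomes the integrand of \eqref{integral}.
\end{proof}


\end{document}
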